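# Localized Gaussian width of $M$-convex hulls by best subset selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Bellec's upper bound on the Gaussian width of the convex hull of $M$ points, localized to a Euclidean ball. The Gaussian vector is regressed on the $M$ points by best subset selection. The residual has a small inner product with every point, the fitted vector is short on average, and the bound follows with smaller constants. The matching lower bound under a one-sided Restricted Isometry Property is also reproved, without a packing construction.

## 1. Introduction

Throughout, $g$ is a standard Gaussian vector in $\mathbf R^n$, and
$$
\ell(T)=\mathbb E\sup_{u\in T}g^\top u
$$
is the Gaussian width of a set $T\subset\mathbf R^n$, with $\ell(\emptyset)=-\infty$. We write $|u|_2$, $|u|_1$ and $|u|_0$ for the Euclidean norm, the $\ell_1$ norm and the support size of $u$. The Euclidean unit ball is $B_2$, and $\log_+a=\max(1,\log a)$. The object of this note is the localized width $\ell(T\cap sB_2)$ of a convex hull $T\subset B_2$ of $M$ points.

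For the $\ell_1$ ball, the order of this width was found by Gordon, Litvak, Mendelson and Pajor [7]. Bellec [2] showed that the upper bound persists for arbitrary points, however correlated, and applied it to the Lasso, to convex aggregation and to the persistence problem. That proof discretizes $T$ by a refinement of Maurey's sampling argument [11]. Maurey sampling also underlies related work on convex aggregation, both earlier [8] and recent [10].

Our aim is to avoid discretizing $T$ by decomposing $g$ instead. The only Gaussian computation needed is $\mathbb E\,e^{3Z^2/8}=2$ for $Z\sim N(0,1)$.

**Contributions.** Section 2 states the two bounds of [2]. The upper bound, which is the main result of [2], is proved in full in Sections 2.1 and 2.2. Section 2.3 observes that the argument also gives the optimal leading constant. Appendix A proves the lower bound. The statistical applications in [2], and its variant for bounded empirical processes, are not revisited.

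## 2. Bounds on the localized width of an $M$-convex hull

The following is Proposition 1 of [2].

**Proposition 1.** *Let $n\ge1$, $M\ge2$ and $T=\operatorname{conv}\{\mu_1,\dots,\mu_M\}$ with $\mu_1,\dots,\mu_M\in B_2$. For every $s>0$,*
$$
\ell(T\cap sB_2)\le 4\sqrt{\log_+\big(4eM(s^2\wedge1)\big)}
\tag{1}
$$
*and*
$$
\ell(T\cap sB_2)\le s\sqrt{n\wedge M}.
\tag{2}
$$

For $J\subset\{1,\dots,M\}$, let $P_J$ be the orthogonal projection onto the span of $\{\mu_j:j\in J\}$, with $P_\emptyset=0$. The variable $|P_Jg|_2^2$ is chi-square with at most $n\wedge|J|$ degrees of freedom. This gives (2) at once, since $g^\top u\le s|P_{\{1,\dots,M\}}g|_2$ for $u\in T\cap sB_2$. The substance of the proposition is (1).

The next statement is Proposition 2 of [2], with the constant $\sqrt2/4$ improved to $1-1/e$. For $\theta\in\mathbf R^M$, write $\mu_\theta=\sum_j\theta_j\mu_j$.

**Proposition 2.** *Let $T=\operatorname{conv}\{\pm\mu_1,\dots,\pm\mu_M\}$ for unit vectors $\mu_j\in\mathbf R^n$. Let $s\in(0,1]$ be such that $m=1/s^2$ is an integer and $m\le M/5$. Suppose that $\kappa\in(0,1]$ satisfies $|\mu_\theta|_2\ge\kappa|\theta|_2$ whenever $|\theta|_0\le2m$. Then*
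$$
\ell(T\cap sB_2)\ge(1-1/e)\,\kappa\sqrt{\log(Ms^2/5)}.
\tag{3}
$$

See Appendix A for the proof.

### 2.1. Best subset selection in place of Maurey's argument

We first recall how [2] proceeds when $1/M\le s^2\le 1$. A point of $T\cap sB_2$ is replaced by the average of $m=\lfloor1/s^2\rfloor$ random vertices, whose norm is controlled by a bias-variance computation. The average may leave $sB_2$. This is handled by Markov's inequality, a coupling, and an integral over enlarged radii. The possible averages are then counted, and a Gaussian maximal inequality is applied at each radius.

The following lemma replaces all of these steps.

**Lemma 3.** *Let $\mu_1,\dots,\mu_M\in B_2$ and $\lambda>0$. Let $S$ maximize*
$$
|P_Jg|_2^2-\lambda^2|J|
$$
*over $J\subset\{1,\dots,M\}$, with ties broken in a fixed order. Then*
$$
\max_{1\le j\le M}\big|\mu_j^\top(g-P_Sg)\big|\le\lambda
\qquad\text{and}\qquad
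\mathbb E|P_Sg|_2^2\le16Me^{-\lambda^2/4}.
\tag{4}
$$

In statistical terms, $P_Sg$ is the $\ell_0$-penalized least squares fit when the response is pure noise. The ideas involved have well-known sources.

- The first inequality in (4) is a standard optimality condition for penalized least squares; see Zhang and Zhang [13]. It is also the energy increment step behind weak regularity lemmas [6, 9].
- The second is a weighted union bound over models, of the kind used by Foster and George [5] and by Birgé and Massart [3].
- For orthonormal $\mu_j$, the vector $P_Sg$ is obtained by hard thresholding at level $\lambda$. Thresholding $g$ is a familiar way to bound widths associated with the $\ell_1$ norm; see for instance [4].

What we have not found in the literature is the observation that the two inequalities together yield (1) for arbitrary points.

*Proof of Lemma 3.* First compare $S$ with $S'=S\cup\{j\}$. We have $\mu_j^\top g=\mu_j^\top P_{S'}g$ and $|\mu_j|_2\le1$. By Cauchy–Schwarz, Pythagoras and the maximality of $S$,
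$$
\big|\mu_j^\top(g-P_Sg)\big|^2\le|P_{S'}g-P_Sg|_2^2=|P_{S'}g|_2^2-|P_Sg|_2^2\le\lambda^2 .
$$

Next compare $S$ with $\emptyset$. This gives $\lambda^2|S|\le|P_Sg|_2^2$, or equivalently
$$
\tfrac18|P_Sg|_2^2\le\tfrac38|P_Sg|_2^2-\tfrac14\lambda^2|S|.
$$
For each fixed $J$ we have $\mathbb E\,e^{3|P_Jg|_2^2/8}=2^{\operatorname{rank}P_J}\le2^{|J|}$. Apply Jensen's inequality, and bound the term $J=S$ by the sum over all $J$:
$$
e^{\mathbb E|P_Sg|_2^2/8}
\le\sum_J\mathbb E\,e^{3|P_Jg|_2^2/8-\lambda^2|J|/4}
\le\sum_J\big(2e^{-\lambda^2/4}\big)^{|J|}
=\big(1+2e^{-\lambda^2/4}\big)^M .
$$
Take logarithms and use $\log(1+x)\le x$. ∎

### 2.2. Proof of (1)

Since $T\subset B_2$, we may assume $s\le1$. Every $u\in T\cap sB_2$ is a convex combination of the $\mu_j$, so the first inequality in (4) gives
$$
g^\top u=(g-P_Sg)^\top u+(P_Sg)^\top u\le\lambda+s|P_Sg|_2 .
\tag{5}
$$
Take the supremum over $u$ and then the expectation. By the second inequality in (4),
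$$
\ell(T\cap sB_2)\le\lambda+4\sqrt{Ms^2e^{-\lambda^2/4}} .
$$
Choose $\lambda=2\sqrt L$ with $L=\log_+(4eMs^2)$. Then $Ms^2e^{-L}\le1/(4e)$ and $L\ge1$, so
$$
\ell(T\cap sB_2)\le2\sqrt L+\frac2{\sqrt e}\le4\sqrt L .
$$
This proves (1), and with it Proposition 1. ∎

### 2.3. The leading constant

This subsection is not needed for Propositions 1 and 2. Because of the absolute value in (4), inequality (5) holds for the larger set $T=\operatorname{conv}\{\pm\mu_1,\dots,\pm\mu_M\}$ as well.

Fix $\varepsilon\in(0,1/2)$. In the proof of Lemma 3, replace the coefficients $\frac18,\frac38,\frac14$ by $\frac\varepsilon2,\frac{1-\varepsilon}2,\frac{1-2\varepsilon}2$. Since $\mathbb E\,e^{(1-\varepsilon)Z^2/2}=\varepsilon^{-1/2}$, the same computation gives
$$
\mathbb E|P_Sg|_2^2\le2\varepsilon^{-3/2}Me^{-(1-2\varepsilon)\lambda^2/2}.
$$
If $Ms^2>1$, take $\lambda^2=2\log(Ms^2)/(1-2\varepsilon)$ in (5) to obtain
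$$
\ell(T\cap sB_2)\le\sqrt{\frac{2\log(Ms^2)}{1-2\varepsilon}}+\sqrt2\,\varepsilon^{-3/4}.
$$
Hence $\ell(T\cap sB_2)\le(1+o(1))\sqrt{2\log(Ms^2)}$ as $Ms^2\to\infty$, uniformly over the points $\mu_j\in B_2$.

The constant $\sqrt2$ is optimal. To see this, take orthonormal $\mu_j$ in Proposition 2, so that $\kappa=1$. Apply (7) below with $t=\sqrt{(2-\varepsilon)\log k}$, where $k=\lfloor Ms^2\rfloor$. For this choice $k\,\mathbb P(Z>t)\to\infty$, so the width is at least $(1-o(1))\,t$.

## Appendix A. Proof of the lower bound (3)

The proof in [2] combines the Varshamov–Gilbert lemma, a random choice of signs and Sudakov's minoration. We instead split the coordinates into blocks, a standard device for sparse vectors (see for instance [1, Appendix A]), and choose signs by the classical greedy rule for balancing vectors.

The one result quoted is the Sudakov–Fernique inequality [12, Theorem 7.2.11]. It states that if $(X_\theta)$ and $(Y_\theta)$ are centered Gaussian processes on a finite set, and $\mathbb E(X_\theta-X_{\theta'})^2\ge\mathbb E(Y_\theta-Y_{\theta'})^2$ for all $\theta,\theta'$, then $\mathbb E\max_\theta X_\theta\ge\mathbb E\max_\theta Y_\theta$.

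*Proof of Proposition 2.* Let $h$ be a standard Gaussian vector in $\mathbf R^M$, and let
$$
\Theta=\big\{\theta\in\{-1,0,1\}^M:\ |\theta|_0\le m,\ |\mu_\theta|_2^2\le m\big\}.
$$
If $\theta\in\Theta$, then $|\theta/m|_1\le1$ and $|\mu_\theta/m|_2\le s$, so $\mu_\theta/m\in T\cap sB_2$. By assumption, $|\mu_\theta-\mu_{\theta'}|_2\ge\kappa|\theta-\theta'|_2$ on $\Theta$. The Sudakov–Fernique inequality therefore gives
$$
\ell(T\cap sB_2)\ge\frac1m\,\mathbb E\max_{\theta\in\Theta}g^\top\mu_\theta\ge\frac\kappa m\,\mathbb E\max_{\theta\in\Theta}h^\top\theta .
\tag{6}
$$

Fix $t\ge0$ and put $p=\mathbb P(Z>t)$. Choose $m$ disjoint blocks in $\{1,\dots,M\}$, each of size $k=\lfloor Ms^2\rfloor\ge5$. Start from $\theta=0$ and visit the blocks in turn. For each $j$ in the current block, set $\sigma_j=1$ if $\mu_j^\top\mu_\theta\le0$ and $\sigma_j=-1$ otherwise. If some $j$ in the block has $\sigma_jh_j>t$, set $\theta_j=\sigma_j$ for the first such $j$. Otherwise leave $\theta$ unchanged.

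By the choice of signs, each block increases $|\mu_\theta|_2^2$ by at most $1$. It also increases $|\theta|_0$ by at most $1$, so the final $\theta$ belongs to $\Theta$.

The signs used in a block depend only on the coordinates of $h$ in earlier blocks. Each block therefore produces an update with probability $1-(1-p)^k\ge1-e^{-kp}$. Each update adds more than $t$ to $h^\top\theta$, so (6) yields
$$
\ell(T\cap sB_2)\ge\kappa\,t\,(1-e^{-kp}).
\tag{7}
$$

Finally, a Gaussian shift and Cauchy–Schwarz give
$$
\tfrac12=\mathbb E\big[\mathbf 1_{\{Z>t\}}e^{tZ-t^2/2}\big]\le\sqrt{p\,e^{t^2}},
$$
so $p\ge e^{-t^2}/4$. For $t=\sqrt{\log(Ms^2/5)}$ we obtain
$$
kp\ge\frac{5k}{4Ms^2}\ge\frac{5k}{4(k+1)}\ge1,
$$
and (7) implies (3). ∎
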